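# Gauge normal forms and degenerate four-wave-mixing projections for all two-mode Kerr couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hesketh recently gauged the asymmetric coherent coupler to a meromorphic normal form and obtained its generic trajectories by projection from a complex degenerate four-wave-mixing (FWM) system. We extend both constructions from self- and cross-phase modulation to the full two-mode Kerr tensor, including nonlinear coupling and pair exchange. For all complex coefficients and all initial data, a scalar gauge gives a normal form whose solutions are meromorphic in the whole plane. For elliptic trajectories of lossless couplers, we determine exactly when the original envelopes are already meromorphic. Every lossless trajectory, separatrices included, has a degenerate FWM lift that is regular at all real distances. Except on cuspidal separatrices, the lift can be a bounded physical solution with equal sidebands. Every elliptic lossless trajectory is obtained from Jensen's symmetric coupler by a constant Jones matrix, a normalisation and a common phase.

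## 1 Introduction

Two guided modes with linear coupling and a Kerr response form the basic model of all-optical switching. Jensen solved the power exchange for identical guides [1], Daino, Gregori and Wabnitz described it on the Poincaré sphere [2], and Peng and Ankiewicz found the phases [3]. Hesketh expressed the envelopes of the symmetric system as ratios of sigma functions [4].

The closest earlier work is Hesketh's treatment of the asymmetric coupler [5]. There, unequal self-phase coefficients produce branched envelopes, a reciprocal gauge removes the branching, and the gauged modes are ratios of degenerate FWM modes. That model retains three of the nine Kerr coefficients. Its projection is constructed on a generic chart, with FWM modes that are independent complex variables. Related papers treat nondegenerate FWM [6], local solutions for higher-degree and power-dependent interactions [7, 8], and projections onto the Euler and Lagrange tops [9].

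The other six coefficients describe nonlinear coupling and pair exchange. They occur, for example, in polarisation dynamics in anisotropic media [10, 11]. With them, the Stokes vector obeys the equations of the Zhukovsky–Volterra gyrostat [12]. Volterra integrated these equations by a projective substitution in sigma functions [13, 14], so the elliptic character of the Stokes motion is classical. Single-valued reconstructions over the Euler top were studied in [15]. Our subject is the full mode equations. To our knowledge, no meromorphic normal form or FWM projection has been given for them with a general Kerr tensor.

### 1.1 Our contribution

We establish four results.

1. Every two-mode Kerr system, with arbitrary complex coefficients, is gauge equivalent to the normal form (3.6). **Every** solution of that form is meromorphic on $\mathbb C$.
2. On an elliptic trajectory of a lossless coupler, the original envelopes are meromorphic **if and only if** an integrality condition on the Kerr coefficients holds. The condition is (5.10) for a triaxial tensor and (5.11) for a uniaxial one.
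3. The ratio projection of [5] extends to the general tensor and to trajectories with repeated roots, under the hypotheses stated in Section 6.
4. A lossless trajectory is a normalised linear image, up to phase, of **physical** equal-sideband FWM if and only if it is not a cuspidal separatrix. For elliptic trajectories, Jensen's symmetric coupler suffices. Cuspidal separatrices are covered by result 3.

Sections 2–4 give the model, the gauge and a scalar reduction. Section 5 solves for the envelopes and completes results 1 and 2. Sections 6 and 7 construct the two projections.

## 2 The general two-mode Kerr coupler

We begin with the complex system and then identify its lossless realisations. Let $u\in\mathbb C^2$ be a column, let $v$ be an independent row, and let $\tau_j$ be the Pauli matrices. Put

$$
P=vu,\qquad \langle X\rangle=vXu,\qquad S_j=\langle\tau_j\rangle,\qquad (X,Y)=\tfrac12\operatorname{tr}XY .
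$$

Then $\mathbf S\cdot\mathbf S=P^2$, and traceless matrices satisfy $XY+YX=2(X,Y)$. We study

$$
u'=\frac{\partial H}{\partial v}+\ell u,\qquad v'=-\frac{\partial H}{\partial u}-\ell v, \tag{2.1}
$$

where the prime is $d/dz$. Here $H$ is any polynomial of degree at most two in the products $v_ju_k$, and $\ell$ is any linear form in them. Thus

$$
H=\tfrac12\mathcal K(\mathbf S)+\langle K_0+PC\rangle+h_0(P),\qquad \ell=l_0P+\langle L\rangle, \tag{2.2}
$$

with $\mathcal K$ a quadratic form and $K_0,C,L$ traceless. The power $P$ is conserved.

The modes $(u_1,u_2,v_1,v_2)$ of [5] are $(u_1,-v_2,v_1,u_2)$ in our notation. That model has $\mathcal K\propto S_3^2$, $C\propto\tau_3$ and $\ell=0$. Taking $\ell\propto v_2u_2$ adds unequal cross-phase coefficients.

The coupler is *lossless* if $H$ and $\ell$ are imaginary when $v=u^\dagger$. A *lossless trajectory* is a nonzero solution of such a coupler with $u=A$, $v=A^\dagger$ for real $z$. A unitary change of basis then gives

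$$
H=i\mathcal E+h_0(P),\qquad
\mathcal E=\tfrac12\sum_j\mu_jS_j^2+(\mathbf k+P\mathbf c)\cdot\mathbf S,\qquad
\langle C+L\rangle=i\,\mathbf w\cdot\mathbf S, \tag{2.3}
$$

with $\mu_j,\mathbf k,\mathbf c,\mathbf w$ real.

The tensor is *triaxial* if the $\mu_j$ are distinct and *uniaxial* if exactly two coincide. If all three coincide, $\mathbf S$ rotates uniformly. A trajectory is *elliptic* if $\mathbf S$ is a nonconstant elliptic function of $z$, which is the generic case [13, 14].

## 3 Reducing the Kerr tensor with a gauge transform

In this section we factorise the Kerr term and use a gauge to separate the two factors.

Choose $\mu$ so that $\mathcal K-\mu\,\mathbf S\cdot\mathbf S$ is degenerate. A complex quadratic form of rank at most two is a product of linear forms. After absorbing $\mu P^2/2$ into $h_0$, we may therefore write

$$
\mathcal K=\langle N\rangle\langle M\rangle,\qquad T=\tfrac14[N,M],\qquad m^2=(M,M), \tag{3.1}
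$$

with $N,M$ traceless. This is the degree-two Maxwell–Sylvester multipole factorisation [16].

For a triaxial lossless coupler, order $\mu_1<\mu_2<\mu_3$ and set $\Delta_j=\prod_{k\ne j}|\mu_j-\mu_k|^{1/2}$. We take

$$
N=\sqrt{\mu_3-\mu_1}\,\tau_3+i\sqrt{\mu_2-\mu_1}\,\tau_2,\qquad M=iN^\dagger, \tag{3.2}
$$

so that $T=-i\Delta_1\tau_1$ and $m^2=\mu_2-\mu_3$. For a uniaxial coupler, relabel and shift the eigenvalues to $(0,0,\mu)$, and take $N=\tau_3$, $M=i\mu\tau_3$, $T=0$. In both cases $m\ne0$.

With $B=K_0+PC$, system (2.1) reads $u'=(\Omega+\varpi)u$, $v'=-v(\Omega+\varpi)$, where

$$
\Omega=B+\tfrac12\langle M\rangle N+\tfrac12\langle N\rangle M,\qquad
\varpi=\langle C\rangle+\frac{dh_0}{dP}+\ell . \tag{3.3}
$$

Since $2uv-P=\mathbf S\cdot\boldsymbol\tau$, the vector triple product gives $[2uv,[X,Y]]=4\langle X\rangle Y-4\langle Y\rangle X$ for traceless $X,Y$. Applying this to $u$ and to $v$ yields

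$$
\begin{aligned}
\big(2\langle X\rangle Y-2\langle Y\rangle X+P[X,Y]\big)u&=\langle[X,Y]\rangle u,\\
v\big(2\langle Y\rangle X-2\langle X\rangle Y+P[X,Y]\big)&=\langle[X,Y]\rangle v .
\end{aligned} \tag{3.4}
$$

Put $K=B+PT$, which is constant along a trajectory. With $X=N$ and $Y=M$, (3.4) gives

$$
\Omega u=(K+\langle N\rangle M-\langle T\rangle)u,\qquad
v\Omega=v(K+\langle M\rangle N-\langle T\rangle).
$$

The scalar terms agree, so a single gauge removes both:

$$
u=e^{\phi}\hat u,\qquad v=e^{-\phi}\hat v,\qquad
\phi'=\frac{dh_0}{dP}+l_0P+\langle C+L-T\rangle,\qquad \phi(0)=0. \tag{3.5}
$$

It preserves every product $v_ju_k$ and is a pure phase on lossless trajectories. The resulting **normal form** is

$$
\hat u'=\big(K+\langle N\rangle M\big)\hat u,\qquad
\hat v'=-\hat v\big(K+\langle M\rangle N\big). \tag{3.6}
$$

For $N,M\propto\tau_3$, this is the normal form of [5] up to a common exponential factor.

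System (3.6) is itself of type (2.1), with $K_0=K$, $C=-T$, $L=2T$ and $h_0=l_0=0$. Its form is preserved by

$$
(\hat u,\hat v,K,N,M)\mapsto(\hat v^{\mathsf T},\hat u^{\mathsf T},-K^{\mathsf T},M^{\mathsf T},-N^{\mathsf T}). \tag{3.7}
$$

Results for $\hat u$ therefore transfer to $\hat v$. We assume $\hat u(0)\neq0$, since otherwise $\hat u\equiv0$.

## 4 Conserved quantities and the scalar reduction

We now eliminate $\hat v$ in favour of the single function $\rho=\langle N\rangle$.

Equation (3.3) gives $\langle X\rangle'=\langle[X,\Omega]\rangle$ for constant $X$. Hence

$$
h=\langle B\rangle+\tfrac12\langle N\rangle\langle M\rangle
$$

satisfies $h'=\langle[\Omega,\Omega]\rangle=0$. For $Y=B+\tfrac12\rho M$ we have $\langle Y\rangle=h$ and $\langle[N,Y]\rangle=\rho'$. Define

$$
\Lambda(\rho)=\rho^2M+2\rho K+D,\qquad D=P[N,B]-2hN. \tag{4.1}
$$

The first identity in (3.4), with $X=N$, and the first equation in (3.6) become

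$$
\Lambda(\rho)\hat u=\rho'\hat u,\qquad \hat u'=\tfrac12\Lambda_\rho(\rho)\hat u . \tag{4.2}
$$

The matrix $\Lambda^2$ is a scalar $f(\rho)$. Differentiating the first equation of (4.2) and using both equations gives $\rho''\hat u=\tfrac12(\Lambda\Lambda_\rho+\Lambda_\rho\Lambda)\hat u$. Thus

$$
\rho'^2=f(\rho)=m^2\rho^4+4(K,M)\rho^3+\cdots,\qquad \rho''=\tfrac12f_\rho(\rho). \tag{4.3}
$$

Since $\deg f\le4$, the function $\rho$ is elliptic or elementary, and is meromorphic on $\mathbb C$ [17, §20.6]. Also, a solution of (4.2) with $\hat u\ne0$ is determined by $\rho(0)$ and $\hat u(0)$.

Conversely, suppose that $(\rho,\hat u)$ solves (4.2). Where $\hat u$ and $N\hat u$ are independent, define $\hat v$ by

$$
\hat v\hat u=P,\qquad \hat vN\hat u=\rho . \tag{4.4}
$$

Comparing (3.4) with (4.2) gives $2(\langle Y\rangle-h)N\hat u=(\rho'-\langle[N,Y]\rangle)\hat u$, so $\langle Y\rangle=h$. The solution of (3.6) through such a point therefore has the same $\Lambda$, and by uniqueness the same $(\rho,\hat u)$. Hence (4.2) and (4.4) recover the normal form.

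## 5 Envelopes in terms of Weierstrass functions

In this section we integrate (4.2), prove meromorphy for all data, and decide when the gauge is needed.

### 5.1 Sigma-function formulae

Suppose $m\ne0$. Choose a basis, not necessarily orthogonal, in which

$$
M=m\tau_3,\qquad K=\begin{pmatrix}k_0&a\\ b&-k_0\end{pmatrix},\qquad \hat u=\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}.
$$

With $r=m\rho+k_0$ we have

$$
m\Lambda=\begin{pmatrix}Q&U\\ V&-Q\end{pmatrix},\qquad
Q=r^2+d,\quad U=2(ar+a_0),\quad V=2(br+b_0),
$$

where $d=mD_{11}-k_0^2$, $a_0=\tfrac12mD_{12}-ak_0$ and $b_0=\tfrac12mD_{21}-bk_0$.

Introduce the Miura-type [18] combinations $Z_1=\tfrac12(Q+r')$ and $Z_2=\tfrac12(Q-r')$. Equations (4.2) become

$$
\xi_1'=r\xi_1+a\xi_2,\qquad \xi_2'=b\xi_1-r\xi_2, \tag{5.1}
$$

$$
2Z_2\xi_1=-U\xi_2,\qquad 2Z_1\xi_2=V\xi_1 . \tag{5.2}
$$

By (4.3), $r'^2=Q^2+UV$ and $r''=2rQ+aV+bU$. Therefore

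$$
Z_j'=(-1)^{j+1}\big[2rZ_j+\tfrac12(aV+bU)\big].
$$

The quantity $\omega=\tfrac12(bU-aV)=a_0b-ab_0$ is constant. We also have

$$
UV=-4Z_1Z_2,\qquad Z_1+Z_2=r^2+d,\qquad 2r(aV+bU)=UV+4abr^2-4a_0b_0 .
$$

Substitution gives

$$
Z_j'^2-\omega^2=(2rZ_j+aV)(2rZ_j+bU)=4Z_j\big[(Z_j+ab)(Z_j-d)-a_0b_0\big].
$$

Thus both functions $W_j=Z_j+e_0$ satisfy $W_j'^2=4W_j^3-g_2W_j-g_3$, where

$$
e_0=\frac{ab-d}{3},\qquad g_2=12e_0^2+4(abd+a_0b_0),\qquad g_3=4e_0^3-g_2e_0-\omega^2 . \tag{5.3}
$$

From (5.1) and (5.2) we obtain

$$
\xi_j''=(2W_j+e_0)\xi_j, \tag{5.4}
$$

$$
2Z_j\xi_j'=(Z_j'-\omega)\xi_j . \tag{5.5}
$$

Now suppose that $r$ is a nonconstant elliptic function, so that $Q^2+UV$ has four simple roots. This holds on every elliptic lossless trajectory. Indeed, a constant $r$ would make $\hat u$, $\hat v(z)=\hat u(\bar z)^\dagger$ and $\mathbf S$ entire.

Neither $Z_j$ is then constant, because $r$ cannot satisfy a Riccati equation with constant coefficients. Hence $W_j=\wp(z-p_j)$, with $p_j$ fixed by $W_j(0)$ and $W_j'(0)$. Choose $\delta$ with $\wp(\delta)=e_0$ and $\wp'(\delta)=\omega$. The addition formula for $\zeta$ integrates (5.5):

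$$
\xi_j(z)=C_j\,\frac{\sigma(z-p_j+\delta)}{\sigma(z-p_j)\,\sigma(\delta)}\,e^{-z\zeta(\delta)},\qquad j=1,2. \tag{5.6}
$$

The constant $C_j$ is fixed by $\xi_j(0)$, or by $\xi_j'(0)$ at an initial zero. The two modes are multiples of translates of one Kronecker kernel, Hermite's solution of the Lamé equation [17, Ch. XXIII].

### 5.2 Meromorphy for all coefficients and initial data

Let $W$ be any solution of a Weierstrass equation, singular or not. It is meromorphic, and about each pole $p$ it is even with leading term $(z-p)^{-2}$. The equation

$$
y''=(2W+\text{const})\,y \tag{5.7}
$$

has exponents $-1$ and $2$ there. Their difference is odd and the potential is even, so both Frobenius series exist without logarithms. All solutions of (5.7) are therefore meromorphic on $\mathbb C$. By (5.4), $\hat u$ is meromorphic whenever $m\ne0$.

If $m=0$, then $M^2=0$. Put $k=(K,M)$. When $k=0$, (4.3) has $\deg f\le2$, so $\rho$ and $\hat u$ are entire.

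When $k\ne0$, (4.3) shows that $k\rho$ solves a Weierstrass equation after a constant shift. From (3.6),

$$
(M\hat u)''=\big(2k\rho+(K,K)\big)M\hat u,\qquad 2k\,\hat u=KM\hat u+(M\hat u)'.
$$

The first equation has the form (5.7), and the second then shows that $\hat u$ is meromorphic.

Together with (3.7), this proves that **every solution of (3.6) is meromorphic on $\mathbb C$**.

### 5.3 When the original envelopes are meromorphic

Consider a lossless trajectory. By Section 5.2, $\mathbf S$ is meromorphic. The original envelopes are meromorphic exactly when $e^\phi$ is, that is, when all poles of $\phi'$ are simple with integer residues.

Let the tensor be triaxial and write $\hat\mu=\operatorname{diag}(\mu_j)$. Then

$$
\mathbf S'=2\,\mathbf S\times(\hat\mu\mathbf S+\mathbf k+P\mathbf c).
$$

The leading coefficient $\mathbf R$ at a pole satisfies $\mathbf R\cdot\mathbf R=0$. At a multiple pole it would also satisfy $\mathbf R\times\hat\mu\mathbf R=0$. It would then lie along a coordinate axis, which is impossible for a nonzero null vector.

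All poles are therefore simple, with $-\mathbf R=2\mathbf R\times\hat\mu\mathbf R$. The nonzero solutions are

$$
\mathbf R=\frac12\Big(\frac{i\epsilon_1}{\Delta_1},\,-\frac{\epsilon_1\epsilon_3}{\Delta_2},\,\frac{i\epsilon_3}{\Delta_3}\Big),\qquad \epsilon_1,\epsilon_3=\pm1 . \tag{5.8}
$$

The only linear relation among these four vectors is that their sum vanishes. The residues of an elliptic function sum to zero, so all four occur on every elliptic trajectory.

By (3.2) and (3.5), $\phi'=\text{const}+i\mathbf w\cdot\mathbf S+i\Delta_1S_1$. With $n_j=w_j/\Delta_j$, its residues are

$$
-\tfrac12\big[\epsilon_1(n_1+1)+\epsilon_3n_3+i\epsilon_1\epsilon_3n_2\big]. \tag{5.9}
$$

Hence **the envelopes of an elliptic trajectory are meromorphic if and only if**

$$
n_2=0,\qquad n_1,n_3\in\mathbb Z,\qquad n_1+n_3\ \text{is odd}. \tag{5.10}
$$

The condition is also sufficient on all other trajectories. It does not involve the linear coupling or the power.

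For example, $\mathcal E=\tfrac12S_2^2+2S_3^2+2PS_1+\mathbf k\cdot\mathbf S$ with $\ell=0$ has meromorphic envelopes for every $\mathbf k$. Deleting the term $2PS_1$ produces square-root branch points on every elliptic trajectory.

For a uniaxial tensor, $r=i\mu S_3+k_0$ has simple poles of residue $\pm1$ on an elliptic trajectory. Conservation of $\mathcal E$ forces $\mathbf S$ to have a multiple pole there. Its leading coefficient is null with zero third component, hence proportional to $(1,\pm i,0)$. Since $\mathbf w$ is real, the criterion becomes

$$
w_1=w_2=0,\qquad w_3/\mu\in\mathbb Z . \tag{5.11}
$$

The second condition recovers the integer-exponent case noted in [5].

## 6 Relating the general coupler to degenerate FWM

We next show that the ratio construction of [5] applies to $\xi_1,\xi_2$. We assume only that $m\ne0$ and that $UV$ is not the zero polynomial. If $UV\equiv0$, then $r'=\pm Q$ and the motion is elementary.

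### 6.1 The projection

Let $x_j,y_j$, $j=1,2,3$, be canonical pairs with $J_j=x_jy_j$. Consider $x_j'=\partial\bar H/\partial y_j$, $y_j'=-\partial\bar H/\partial x_j$, where

$$
\begin{gathered}
\bar H=\Pi+\tilde\Pi+\kappa\big(J_1^2+J_2^2+\tfrac12J_3^2\big)+\nu(J_1+J_2+J_3),\\
\Pi=g\,x_1x_2x_3^2,\qquad \tilde\Pi=\tilde g\,y_1y_2y_3^2 .
\end{gathered} \tag{6.1}
$$

With $s=J_3/2$, we have $J_1'=J_2'=s'=\tilde\Pi-\Pi$.

Choose any $\lambda$ with $U(\lambda)V(\lambda)\ne0$, and set

$$
\begin{gathered}
g=\tfrac14V(\lambda),\qquad \tilde g=-\tfrac14U(\lambda),\qquad \kappa=-\tfrac14Q(\lambda),\qquad
\gamma_1=-\frac{a}{2\tilde g},\qquad \gamma_2=\frac{b}{2g},\\
\nu=-\tfrac12\big(\lambda+\kappa(\gamma_1+\gamma_2)\big),\qquad \theta=\kappa(\gamma_1-\gamma_2).
\end{gathered}
$$

We work on the invariant set

$$
J_1=s+\gamma_1,\qquad J_2=s+\gamma_2,\qquad
\bar H=1+\kappa(\gamma_1^2+\gamma_2^2)+\nu(\gamma_1+\gamma_2). \tag{6.2}
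$$

Where $s\ne0$, the projection is

$$
\xi_1=e^{-\theta z}\frac{x_1}{y_3},\qquad \xi_2=e^{-\theta z}\frac{y_2}{x_3},\qquad r=\lambda+\frac1s . \tag{6.3}
$$

To verify it, note that the chosen constants give

$$
sU(r)=-4\tilde gJ_1,\qquad sV(r)=4gJ_2,\qquad sQ(r)=r+\lambda-4\kappa s .
$$

The energy condition in (6.2) says $\Pi+\tilde\Pi=s^2Q$, while $\Pi-\tilde\Pi=-s'=s^2r'$. Hence $\Pi=s^2Z_1$ and $\tilde\Pi=s^2Z_2$. The monomial identities

$$
\tilde\Pi\,\xi_1=2\tilde gsJ_1\xi_2,\qquad \Pi\,\xi_2=2gsJ_2\xi_1 \tag{6.4}
$$

are then exactly (5.2). Differentiating (6.3) gives

$$
\begin{aligned}
\xi_1'&=(4\kappa s-\lambda+sZ_1)\xi_1+2\tilde gs\,\xi_2=(r-sZ_2)\xi_1+2\tilde gs\,\xi_2,\\
\xi_2'&=-(4\kappa s-\lambda+sZ_2)\xi_2-2gs\,\xi_1=-(r-sZ_1)\xi_2-2gs\,\xi_1 .
\end{aligned}
$$

By (6.4), the right-hand sides equal $r\xi_1-2\tilde g\gamma_1\xi_2$ and $-r\xi_2+2g\gamma_2\xi_1$. This is (5.1).

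Thus (6.3) maps FWM solutions on (6.2) to solutions of (4.2). The conjugate modes follow from (4.4), or by complex conjugation on a lossless trajectory.

### 6.2 Lifting a given trajectory

Given a coupler trajectory, take $\lambda\ne r(0)$. At $z=0$, put $s=1/(r-\lambda)$, $y_3=1$, $x_3=2s$, $x_1=\xi_1$ and $y_2=2s\xi_2$. Determine $y_1$ and $x_2$ from

$$
x_1y_1=s+\gamma_1,\quad \tilde\Pi=s^2Z_2;\qquad\quad x_2y_2=s+\gamma_2,\quad \Pi=s^2Z_1 . \tag{6.5}
$$

Each pair is linear in one unknown. It is consistent by (5.2), and its solution is unique because $\xi\ne0$. These data lie on (6.2). By the uniqueness noted after (4.3), their FWM solution projects onto the given trajectory.

The lift is regular along any path on which $r$ is finite and different from $\lambda$. Indeed, $y_3'=-(2\kappa s+\nu+sZ_1)y_3$ keeps $y_3$ finite and nonzero. The same then holds for $x_3=2s/y_3$, and (6.3) and (6.5) keep the other four modes finite.

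On a lossless trajectory $r$ is bounded for real $z$. **Any sufficiently large $|\lambda|$ therefore gives a lift that is regular on the whole real axis.**

Finally, $16(\kappa^2-g\tilde g)=(Q^2+UV)(\lambda)$. If this quartic has four simple roots, at least two are admissible values of $\lambda$, and they give $\kappa^2=g\tilde g$. For $\nu\ne0$, constant rescalings then turn (6.1) into the FWM normal form of [5, Eq. (7.17)].

## 7 Projecting from physical FWM and from Jensen's coupler

The lift in Section 6 is generally complex. In this section we obtain lossless trajectories from physical fields, with $E_j'=i\,\partial\mathcal H/\partial\bar E_j$ and

$$
\mathcal H=g\big(E_1E_2\bar E_3^2+\text{c.c.}\big)+\kappa\big(|E_1|^4+|E_2|^4+\tfrac12|E_3|^4\big)+\nu\big(|E_1|^2+|E_2|^2-|E_3|^2\big). \tag{7.1}
$$

Now $g,\kappa,\nu$ are real. This is the slice $x=(E_1,E_2,\bar E_3)$, $y=(\bar E_1,\bar E_2,-E_3)$ of (6.1) with coefficients $ig,ig,i\kappa,i\nu$. Its solutions conserve total power and are bounded.

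Equal sidebands $E_1=E_2$ remain equal. The vector $\Psi=(E_3,\sqrt2E_1)^{\mathsf T}$ then has Hamiltonian

$$
\tfrac14g(S_1^2-S_2^2)+\tfrac14\kappa(S_0^2+S_3^2)-\nu S_3 \tag{7.2}
$$

in its own Stokes variables, with $S_0=\|\Psi\|^2$. We seek a constant $G\in SL_2(\mathbb C)$ and a real function $\psi$ such that

$$
A(z)=\sqrt P\,e^{i\psi(z)}\frac{G\Psi(z)}{\|G\Psi(z)\|}\qquad\text{for all }z\in\mathbb R . \tag{7.3}
$$

### 7.1 Möbius covariance

Fix the values $P$ and $\mathcal E$ of a lossless trajectory. With $S_0=\|A\|^2$ as a variable, define

$$
\mathcal Q(A)=\tfrac12\sum_j\mu_jS_j^2+S_0\Big(\frac{\mathbf k}{P}+\mathbf c\Big)\cdot\mathbf S-\frac{\mathcal E}{P^2}S_0^2
=|A_1|^4\mathcal F(t,\bar t),\qquad t=\frac{A_2}{A_1}.
$$

The form $\mathcal Q$ vanishes on the trajectory. The difference $H-i\mathcal Q$ is constant on the sphere $S_0=P$, so its gradient there is parallel to $A$. Neither that gradient nor $\ell$ affects $t$.

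On $\mathcal F=0$ we have $\partial\mathcal Q/\partial\bar A=A_1^2\mathcal F_{\bar t}\,(-\bar A_2,\bar A_1)^{\mathsf T}$. Therefore

$$
t'=iP\,\mathcal F_{\bar t},\qquad \mathcal F=0. \tag{7.4}
$$

Substitute $A=G\tilde A$ with $\det G=1$, and put $j=G_{11}+G_{12}\tilde t$. Then $\tilde{\mathcal F}=|j|^4\mathcal F$ and $dt/d\tilde t=j^{-2}$. On the zero set, both sides of (7.4) are multiplied by $j^2$.

Equation (7.4) is thus **covariant under every Möbius map, with $z$ unchanged**. This also defines it at $t=\infty$.

Consequently, (7.3) holds whenever $\mathcal Q(G\Psi)$ agrees with (7.2), up to a constant, on $\|\Psi\|^2=P$. We choose $\Psi(0)$ on that sphere, proportional to $G^{-1}A(0)$. The component ratios of $A$ and $G\Psi$ then solve the same initial-value problem. The phase $\psi$ is one quadrature, obtained from $A^\dagger A'=\langle\Omega\rangle+P\varpi$.

### 7.2 Canonical forms

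We use the classification of real quadratic forms under the Lorentz group [19, §4.3]. Its interpretation through curves on the sphere is developed in [20]. Up to a multiple of $S_0^2-\mathbf S\cdot\mathbf S$, every such form is Lorentz equivalent to one of the following:

- a binary form in $S_0,S_3$ plus a combination of $S_1^2$ and $S_2^2$ (types I, II and IV);
- a nonzero multiple of $(S_0+S_3)S_1$ plus a multiple of $S_2^2$ (type III).

Both are unchanged by reversing $S_2$ and by reversing all four coordinates. The transformation can therefore be taken proper and orthochronous, and so is induced by some $G$. We may thus assume that $\mathcal F$ is one of

$$
\mathcal F=\alpha+2\beta|t|^2+\gamma|t|^4+g\operatorname{Re}t^2, \tag{7.5}
$$

$$
\mathcal F=2\alpha\operatorname{Re}t+\beta(\operatorname{Im}t)^2,\qquad\alpha\ne0 . \tag{7.6}
$$

Form (7.5) agrees with (7.2), up to a constant on the sphere, when $\kappa=\alpha-2\beta+\gamma$ and $\nu=\tfrac12(\gamma-\alpha)P$. It therefore gives (7.3).

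A trajectory with constant ratio is the image of the pump-only state. In case (7.6), every other trajectory obeys $t'=P(i\alpha-\beta\operatorname{Im}t)$.

If $\beta=0$, then $t+1$ solves (7.4) for $\mathcal F=\alpha[(\operatorname{Re}t)^2-1]$, which has the form (7.5). So (7.3) holds again.

If $\beta\ne0$, then $t$ is a quadratic polynomial in $z$ and traces a parabola. We call a trajectory a *cuspidal separatrix* if its ratio traces a Möbius image of a parabola. The closure of this curve has a single cusp, corresponding to the parabola's point at infinity.

Such a trajectory has no representation (7.3). Otherwise, a Möbius image of a parabola would lie in the zero set of a nonzero form (7.5). A parabola has an irreducible equation of degree two in each of $t$ and $\bar t$, so its image would be the whole zero set. The symmetry $t\mapsto-t$ of (7.5) would fix the cusp and induce a half-turn preserving the parabola. No such half-turn exists.

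Hence **(7.3) holds if and only if the trajectory is not a cuspidal separatrix**.

### 7.3 Jensen's coupler generates every elliptic trajectory

An elliptic trajectory falls under (7.5), since (7.6) gives rational motion. Eliminating $\bar t$ from (7.4) gives

$$
t'^2=P^2\big[(2\gamma t^2+g)(2\alpha+gt^2)-4\beta^2t^2\big].
$$

If $g\alpha\gamma=0$, the right-hand side has degree at most two or a double root at zero. Ellipticity therefore forces $g\alpha\gamma\ne0$ in every frame where (7.5) holds.

The matrix $\operatorname{diag}(\chi^{1/4},\chi^{-1/4})$, $\chi>0$, preserves $g$ and changes $\kappa$ to

$$
\kappa(\chi)=\alpha\chi-2\beta+\gamma/\chi .
$$

We claim that $|\kappa|=|g|$ can be attained. If $\alpha\gamma<0$, then $\kappa(\chi)$ takes every real value.

If $\alpha\gamma>0$, first rescale so that $\alpha=\gamma$. Then $\mathcal Q=\sum_{j=1}^3m_jS_j^2$. Rotate the axes so that $m_3$ lies between $m_1$ and $m_2$. The form is again (7.5), now with

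$$
\alpha=\gamma=m_3,\qquad g=2(m_1-m_2),\qquad \kappa(1)=4m_3-2m_1-2m_2 .
$$

Thus $|\kappa(1)|\le|g|$, while $|\kappa(\chi)|\to\infty$ as $\chi\to\infty$. Continuity proves the claim.

For $\kappa=g$ or $\kappa=-g$, (7.2) equals $-\tfrac12gS_2^2-\nu S_3$ or $\tfrac12gS_1^2-\nu S_3$, plus a function of $S_0$. Jensen's Hamiltonian is a combination of $S_3^2$ and $S_1$ plus a function of $S_0$. It differs from these by a rotation, which we absorb into $G$.

Therefore **every elliptic trajectory of every lossless two-mode Kerr coupler has the form (7.3) with $\Psi$ a physical solution of Jensen's symmetric coupler**.

### 7.4 The cuspidal separatrices

It remains to check that Section 6 applies to a cuspidal separatrix. Its orbit is not a circle, so the $\mu_j$ are not all equal and $m\ne0$. The ratio $\xi_2/\xi_1$ is a rational function of $z$ of degree two.

Suppose $U\equiv0$. Then (5.1) and (5.2) give $r'=r^2+d$, $\xi_1'=r\xi_1$ and $2Q\xi_2=V\xi_1$. There are three cases.

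- If $r$ is constant, then $(\xi_2/\xi_1)'=b-2r\,\xi_2/\xi_1$. Its rational solutions have degree at most one.
- If $r$ is nonconstant and $d\ne0$, then $r$ and the ratio have a nonzero complex period.
- If $r=-1/(z-z_0)$, then $\xi\propto\big(1/(z-z_0),\,b_0(z-z_0)-b\big)^{\mathsf T}$. Boundedness on the real axis forces $b_0=0$, so the ratio has degree at most one.

Each case is a contradiction, and exchanging the basis vectors excludes $V\equiv0$. Section 6.2 therefore supplies a lift.

Together with Section 7.2, this proves that **every lossless trajectory has a degenerate FWM lift that is regular for all real $z$**.

## 8 Discussion

The two projections serve different purposes. The ratio map (6.3) applies with complex coefficients and produces the meromorphic modes directly. It reaches beyond [5] because those modes are taken along the eigenvectors of $M$, which are not orthogonal for a triaxial tensor.

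The map (7.3) stays within physical fields. Up to normalisation and common phase, the output of a general coupler on an elliptic trajectory equals that of a symmetric coupler followed by a fixed linear element. At the level of Stokes vectors, it is a real counterpart of Volterra's projective substitution [13, 14]. The additions here are a physical Jensen or FWM source, an unchanged propagation distance and the exact exceptional set.

As in [5], the gauge depends on the trajectory, and the constants of each projection depend on its conserved quantities. For complex coefficients with $m=0$ or $UV\equiv0$, we have proved meromorphy but have not constructed a ratio projection. General gain and loss lie outside (2.1).

## 9 Conclusion

The meromorphic normal form and the degenerate FWM projection of the coherent coupler extend to the full two-mode Kerr tensor. The normal form holds without genericity assumptions, and an integrality condition decides when elliptic lossless envelopes need the gauge. Every lossless trajectory has a globally regular FWM lift, and every elliptic one is a normalised linear image, up to phase, of a trajectory of Jensen's coupler.
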